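\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\budget}{budget}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Frame}{\par\medskip\hrule\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Short Proof of the Constant Factor Approximation\\
for Balanced Cut in the PIE Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted model with permutation-invariant random edges (PIE), the vertices
form two hidden clusters of equal size. The input consists of arbitrary edges
inside the clusters and a random edge set $E_R$, whose distribution does not
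change when the vertices of each cluster are relabeled. Makarychev, Makarychev
and Vijayaraghavan proved that a deterministic polynomial-time algorithm finds,
with high probability, a balanced cut of cost $O(|E_R|+n\log^3 n)$.

We give a short proof of their theorem. Our algorithm applies two deletion rules
for as long as it can, and one potential function pays for all deletions.
Randomness enters through a single estimate: an explicit matrix is close to its
mean in the $\infty\to1$ norm. The cut is $1/5$-balanced, and $\log^3 n$ can be
replaced with any function that grows faster than $\log^2 n$.
\end{abstract}

\section{Introduction}

Worst-case analysis is often too pessimistic about graph partitioning. For
Balanced Cut, the algorithms of Leighton and Rao~\cite{LR} and of Arora, Rao and
Vazirani~\cite{ARV} lose factors of $O(\log n)$ and $O(\sqrt{\log n})$, and the
Small Set Expansion Conjecture rules out a constant factor~\cite{RST}. Much more
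is possible when part of the input is random. In the classical planted
model~\cite{BCLS,DF}, all edges are independent, and they are more likely inside
two hidden clusters than between them. Semi-random models~\cite{FK,MMV12} give an
adversary control over part of the graph.

The PIE model of Makarychev, Makarychev and Vijayaraghavan~\cite{MMV14} drops
independence altogether and keeps only a symmetry assumption. Their algorithm
achieves a constant factor in this model, but it has many interacting parts and a
long analysis. In this paper we prove their theorem with a simpler algorithm and
a much shorter argument. We begin with the definitions.

\begin{definition}[PIE model~\cite{MMV14}]
Let $V=L\cup R$, where $|V|=n$ and $|L|=|R|=n/2$, and let $\Pi_{LR}$ be the group
of permutations of $V$ that preserve $L$ and $R$. Fix a graph $G=(V,E_G)$ with no
edges between $L$ and $R$. Let $E_R$ be a random set of edges on $V$ such that
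$\pi E_R$ has the same distribution as $E_R$ for all $\pi\in\Pi_{LR}$. The graph
$F=(V,E_G\cup E_R)$ is a \emph{PIE instance}.
\end{definition}

\begin{definition}
A cut is \emph{$b$-balanced} if each side contains at least a $b$ fraction of the
vertices. Its \emph{cost} is the number of edges that cross it.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{MMV14}}]\label{thm:main}
Given only a PIE instance $F$, one can find a $\Theta(1)$-balanced cut in
deterministic polynomial time whose cost is $O(|E_R|+n\log^3 n)$ with probability
$1-o(1)$.
\end{theorem}

If $|E_R|\geq n\log^3 n$ and a constant fraction of $E_R$ crosses $(L,R)$, the
cost is within a constant factor of that of the planted cut $(L,R)$.

\subsection{Comparison with earlier work}

In the semi-random model of~\cite{MMV12}, the edges between $L$ and $R$ are
sampled independently, after which an adversary may delete some of them and add
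edges inside the clusters. That paper introduced the strategy of repeatedly
solving a semidefinite program (SDP) and deleting long edges and heavy balls.
Cohen-Addad, d'Orsi and Mousavifar~\cite{CDM} gave an almost linear time
algorithm for the same model and left its extension to the PIE model open. For
the PIE model, we know of no proof of Theorem~\ref{thm:main} other than the
original one. Table~\ref{table:compare} compares it with ours. We make no attempt
to optimize the running time, and we solve more SDPs than~\cite{MMV14} does.

\begin{table}[t]
\centering
\begin{tabular}{|p{2.3cm}|p{7.1cm}|p{5.4cm}|}
\hline
 & \textbf{original proof~\cite{MMV14}} & \textbf{this paper}\\
\hline
algorithm &
$O(\log\log n)$ rounds with decreasing thresholds; three removal procedures, one
based on minimum cuts; a separate low-degree case &
two fixed deletion rules\\
\hline
accounting &
two kinds of vertex budgets and an extra budget; induction on rounds; a
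token-passing argument &
one potential function\\
\hline
randomness &
four structural properties; an encoding argument with sampling, degree classes
and dimension reduction &
one bound on the expected norm of a matrix\\
\hline
additive term & $n\log^3 n$ & $t^2n\log^2 n$, for any $t\to\infty$\\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{table:compare}
\end{table}

\subsection{Model with Two Adversaries}

As in~\cite{MMV14}, it is convenient to fix the random edges up to relabeling.
One adversary picks $G$, with no edges between $L$ and $R$. Another picks any
graph $H=(V,E_H)$; we write $m=|E_H|$. Then $\pi$ is drawn uniformly from
$\Pi_{LR}$, and the algorithm receives $F=(V,E_G\cup\pi E_H)$.

\begin{theorem}\label{thm:pi}
Some deterministic polynomial-time algorithm, given only $F$, always returns a
$1/5$-balanced cut and has the following guarantee. For all $G$, $H$ and
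$t\geq1$, the cut has cost $O(m+t^2n\log^2 n)$ with probability at least $1-1/t$
over $\pi$. The implied constant is absolute.
\end{theorem}

To deduce Theorem~\ref{thm:main}, draw $\pi$ independently of $E_R$. Then
$\pi E_R$ has the same size and distribution as $E_R$. Condition on $E_R$ and
apply Theorem~\ref{thm:pi} with $E_H=E_R$ and $t=\sqrt{\log n}$.

\subsection{Techniques}

The algorithm solves an SDP relaxation and deletes either a long edge or a set of
vertices with a small boundary. These deletions cut $O(m+n)$ edges in total. If
many vertices get deleted, we already have a balanced cut. Otherwise the process
gets stuck, and we show that the remaining graph has a balanced cut of cost about
$\sqrt{mn}$. On such a graph we can afford a worst-case $O(\log n)$
approximation, since $2\sqrt{mn}\log n\leq m+n\log^2 n$.

To find this cut in the analysis, color the remaining edges green if they come
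from $G$ and red otherwise. Set aside the vertices with a red majority and split
the others according to $(L,R)$. The cost $\kappa$ of this partition is bounded
by a weighted count of \emph{wedges}, that is, paths consisting of a green edge
and a red edge. The two ends of a wedge are close in the SDP metric, because no
long edges remain.

We record all wedges of the \emph{original} graph in a matrix $M_\pi$. This
matrix does not depend on the algorithm, and it is within $O(\sqrt{mn})$ of its
mean in the $\infty\to1$ norm. By Grothendieck's inequality we may therefore
count close wedges using the mean, even though the SDP solution depends on $\pi$.
Under the mean, the two ends of a wedge behave like independent points. Such
points are rarely close, because a large ball would have been deleted. The
resulting inequality is $\kappa\leq\kappa/2+O(\sqrt{mn})$.

\paragraph{Technical Comparison.}
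The relaxation and the deletion of long edges and balls come
from~\cite{MMV12,MMV14}. From~\cite{MMV14} we also take the vertex budgets, the
partition into three sets, and the insight that few vertices can have many short
edges in both $G$ and $\pi H$. The new ingredients are the wedge matrix, which
treats $G$ and $H$ symmetrically and handles all degrees at once, and an analysis
that looks only at the final graph. Applying Grothendieck's inequality to the
deviation of a random matrix from its mean is the method of Gu\'edon and
Vershynin~\cite{GV}. Symmetrization and contraction are standard
tools~\cite{LT}; for symmetrization of a random permutation by swaps within
pairs, see for example~\cite{KBW}. Lemma~\ref{lem:mean} uses the sweep argument
familiar from proofs of Cheeger's inequality. No statement
from~\cite{MMV12,MMV14} is used in our proof.

\section{Preliminaries}\label{sec:prelim}

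All graphs are simple and undirected, and we assume $n\geq10$, since smaller
instances can be solved exactly. For a graph $J$, we write $N_J(u)$ for the set
of neighbors of $u$, $\deg_J(u)$ for their number, and $\partial_JS$ for the set
of edges with exactly one endpoint in $S$. For a function $a$ on vertices,
$a(S)=\sum_{u\in S}a(u)$. For matrices we use
$\langle A,B\rangle=\sum_{v,y}A(v,y)B(v,y)$ and the $\infty\to1$ norm
\[
\|A\|=\max_{f,f'\in\{\pm1\}^V}f^{\top}Af'.
\]

Figure~\ref{fig:sdp} shows the relaxation for a subgraph $F'=(U,E')$ of $F$.
Here $n$ is always the number of vertices of $F$. We denote the optimal value by
$\sdp(F')$.\footnote{For readability we assume that the SDP is solved exactly.
The algorithm needs only the Gram matrix. The matrix with all off-diagonal
entries $1/4$ is strictly feasible, so the ellipsoid method finds a feasible
rational Gram matrix of cost at most $\sdp(F')+n^{-2}$. Optimality is used twice.
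In Lemma~\ref{lem:budget}, each of the at most $n^2$ edge deletions may now raise
the potential by $48n^{-2}$. In Lemma~\ref{lem:three}, $s\leq\kappa$ becomes
$s\leq\kappa+n^{-2}$. Together these add $O(1)$ to the cost of the cut.}
The constraints make $\rho$ a pseudometric with values in $[0,1]$. We call
$\rho(u,v)$ the \emph{length} of an edge $(u,v)$, and we let
$\Ball(w,r)=\{v\in U:\rho(v,w)\leq r\}$.

\begin{figure}[t]
\Frame
\noindent Find unit vectors $\varphi(u)$, $u\in U$. Writing
$\rho(u,v)=1-\langle\varphi(u),\varphi(v)\rangle$,
\[
\text{minimize}\quad\sum_{(u,v)\in E'}\rho(u,v)
\]
subject to the following constraints for all $u,v,w\in U$:
\[
\rho(u,v)\leq1,\qquad
\rho(u,w)\leq\rho(u,v)+\rho(v,w),\qquad
\sum_{z\in U}\bigl(1-\rho(z,w)\bigr)\leq\frac n2 .
\]
\Frame
\caption{The SDP for $F'=(U,E')$. The last constraint is the \emph{spreading
constraint}.}
\label{fig:sdp}
\end{figure}

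We use two properties of the relaxation. First, a feasible solution remains
feasible when restricted to a subset of $U$. Second, a partition of $U$ into
parts of size at most $n/2$ gives a feasible solution, by assigning orthogonal
unit vectors to the parts. The cost of this solution is the number of edges
between different parts. In particular, the partition $(L,R)$ shows that
$\sdp(F)\leq m$.

We also rely on three classical results.

\begin{fact}[Leighton and Rao~\cite{LR}]\label{fact:LR}
In any graph with at most $n$ vertices, a $1/4$-balanced cut can be found in
deterministic polynomial time whose cost is $O(\log n)$ times the minimum cost of
a $1/3$-balanced cut.
\end{fact}

\begin{fact}[Grothendieck's inequality; see~{\cite[Section 3]{GV}}]\label{fact:G}
For every real matrix $A$ and all vectors $p_v,q_y$ of Euclidean norm at most
$1$, we have $\sum_{v,y}A(v,y)\langle p_v,q_y\rangle\leq2\|A\|$.
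\end{fact}

\begin{fact}[Contraction; \cite{LT}, in this form {\cite[Lemma 26.9]{SB}}]\label{fact:C}
Let $\Theta\subset\bbR^k$ be finite, let $\psi_1,\dots,\psi_k:\bbR\to\bbR$ be
$1$-Lipschitz, and let $\sigma_1,\dots,\sigma_k$ be independent uniform signs.
Then
\[
\Exp\max_{\theta\in\Theta}\sum_i\sigma_i\psi_i(\theta_i)\leq
\Exp\max_{\theta\in\Theta}\sum_i\sigma_i\theta_i .
\]
\end{fact}

\section{Algorithm}\label{sec:algo}

The algorithm appears in Figure~\ref{fig:algo}. It has an integer parameter
$\lambda\geq1$ and maintains a subgraph $F'=(U,E')$ of $F$. We run it for every
$\lambda\leq10^4n$ and output the cheapest of the resulting cuts.

\smallskip\noindent\textbf{Budgets:} The budget of $u\in U$ is $\lambda$ plus the
number of edges that $u$ has lost:
\[
\budget(u)=\lambda+\deg_F(u)-\deg_{F'}(u).
\]

\smallskip\noindent\textbf{Test sets:} Given an SDP solution for $F'$, a
\emph{test set} is a set of at most $3n/5$ vertices of the form $\{w\}$,
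$\Ball(w,r)$ or $U\setminus\Ball(w,r)$, where $w\in U$ and $r\geq0$. There are
$O(n^2)$ test sets.

\begin{figure}[t]
\Frame
\noindent\textbf{Main Algorithm}

\smallskip
\noindent\textbf{Input:} a graph $F$ and an integer $\lambda\geq1$.
\qquad\textbf{Output:} a $1/5$-balanced cut of $F$.

\smallskip
\noindent Start with $F'=(U,E')$ equal to $F$ and repeat:
\begin{enumerate}
\item Solve the SDP for $F'$.
\item If some edge of $F'$ has length greater than $1/24$, delete one such edge.
\item Otherwise, if a nonempty test set $S$ has
$|\partial_{F'}S|\leq\budget(S)$, delete $S$ and its incident edges from $F'$.
If now $|U|\leq4n/5$, \textbf{return} $(U,V\setminus U)$.
\item If neither rule applied, find a cut $(S,U\setminus S)$ of $F'$ using
Fact~\ref{fact:LR} and \textbf{return} $(S,V\setminus S)$.
\end{enumerate}
\Frame
\caption{The algorithm. Ties are broken in any fixed way.}
\label{fig:algo}
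\end{figure}

\smallskip
Every iteration except the last deletes an edge or a vertex, so the running time
is polynomial. Every iteration begins with $|U|>4n/5$. Hence a cut returned at
Step~3 has $n/5<|U|\leq4n/5$, and at Step~4 both $S$ and $U\setminus S$ have at
least $|U|/4>n/5$ vertices. The output is therefore always $1/5$-balanced.

\subsection{Analysis}

From now on we consider the run with $\lambda=\lfloor10^4m/n\rfloor+1$. An edge
of $F$ that leaves a set $S\subseteq U$ either belongs to $F'$ or is counted in
the budget of its endpoint in $S$. Thus
\begin{equation}\label{eq:boundary}
\lambda|S|+|\partial_FS|\leq\budget(S)+|\partial_{F'}S|
\qquad\text{for all }S\subseteq U.
\end{equation}

\begin{lemma}\label{lem:budget}
At all times, $\budget(U)\leq\lambda n+48m$.
\end{lemma}
\begin{proof}
The potential $\budget(U)+48\sdp(F')$ is initially at most $\lambda n+48m$, and
we check that it never increases. Step~2 raises $\budget(U)$ by $2$ and lowers
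$\sdp(F')$ by at least $1/24$. Step~3 changes $\budget(U)$ by
$|\partial_{F'}S|-\budget(S)\leq0$. It does not raise $\sdp(F')$, because the
restricted solution is feasible.
\end{proof}

We now define the wedge matrix. For $u,x\in V$, let
\[
D(u,x)=\max\{\deg_G(u),\deg_H(x),\lambda\},\qquad
Z(u,x)=\frac{\one_{N_G(u)}\one_{N_H(x)}^{\top}}{D(u,x)},
\]
where $\one_S\in\bbR^V$ is the indicator vector of $S$. Put
\[
M_\pi=\sum_{x\in V}Z(\pi x,x),\qquad
\bar M=\Exp_\pi M_\pi,\qquad
\Delta=\|M_\pi-\bar M\|.
\]
The entry $M_\pi(v,y)$ is a weighted count of the vertices that are adjacent to
$v$ in $G$ and to $\pi y$ in $\pi H$. The analysis rests on two theorems, which
we prove in Sections~\ref{sec:cost} and~\ref{sec:struct}. The first holds for
every $\pi$.

\begin{theorem}\label{thm:cost}
If the algorithm reaches Step~4, then $U$ can be split into three parts, each of
size at most $n/2$, with at most $10^4\Delta$ edges of $F'$ between different
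parts.
\end{theorem}

\begin{theorem}[Structural Theorem]\label{thm:struct}
$\Exp_\pi\Delta\leq16\sqrt{2mn}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
By~\eqref{eq:boundary}, a cut returned at Step~3 costs at most $\budget(U)$, and
a cut returned at Step~4 costs at most $\budget(U)+|\partial_{F'}S|$. In the
second case, the largest part in Theorem~\ref{thm:cost} has between $|U|/3$ and
$n/2<2|U|/3$ vertices. It defines a $1/3$-balanced cut of $F'$, so
$|\partial_{F'}S|=O(\Delta\log n)$ by Fact~\ref{fact:LR}. By
Lemma~\ref{lem:budget}, the cost in both cases is
\begin{equation}\label{eq:final}
O(m+n+\Delta\log n).
\end{equation}
By Theorem~\ref{thm:struct} and Markov's inequality, $\Delta\leq16t\sqrt{2mn}$
with probability at least $1-1/t$. Finally,
$2t\sqrt{mn}\log n\leq m+t^2n\log^2 n$.
\end{proof}

\section{Bounding the Cost of the SDP}\label{sec:cost}

In this section we prove Theorem~\ref{thm:cost}. Fix $\pi$. Let $F'=(U,E')$ and
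$\varphi$ be the graph and the SDP solution at Step~4, and let $s$ be the cost of
$\varphi$. We have $|U|>4n/5$, all edges of $F'$ have length at most $1/24$, and
\begin{equation}\label{eq:stuck}
\budget(S)\leq|\partial_{F'}S|\qquad\text{for every test set }S.
\end{equation}
For $S=\{u\}$ this says that $2\deg_{F'}(u)\geq\lambda+\deg_F(u)$. Since $F$
contains $F'$, $G$ and $\pi H$, it follows that
\begin{equation}\label{eq:degree}
\deg_{F'}(u)\geq\lambda\quad\text{and}\quad
2\deg_{F'}(u)\geq D(u,\pi^{-1}u)\qquad\text{for all }u\in U.
\end{equation}

\subsection{Partitioning into Three Sets}

Call an edge of $F'$ \emph{green} if it belongs to $E_G$ and \emph{red}
otherwise. Red edges belong to $\pi E_H$. Let $g(u)$ and $h(u)$ be the numbers of
green and red edges at $u$, and let $W=\{u\in U:g(u)\geq h(u)\}$. Our three parts
are $W\cap L$, $W\cap R$ and $U\setminus W$. Let $\kappa$ be the number of edges
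of $F'$ between different parts.

\begin{lemma}\label{lem:three}
Each part has at most $n/2$ vertices, and
\[
s\leq\kappa\leq4\sum_{u\in U}\frac{g(u)h(u)}{D(u,\pi^{-1}u)}.
\]
\end{lemma}
\begin{proof}
The first two parts lie in $L$ and $R$. By~\eqref{eq:degree}, every vertex of
$U\setminus W$ has at least $\lambda/2$ red edges, so
$|U\setminus W|\leq4m/\lambda\leq n/2$. The partition thus gives a feasible SDP
solution, and $s\leq\kappa$.

A red edge between different parts has an endpoint in $W$. A green edge between
different parts has an endpoint in $U\setminus W$, since $G$ has no edges between
$L$ and $R$. In both cases the edge has the minority color at that endpoint,
where we regard red as the minority in a tie. Hence
$\kappa\leq\sum_u\min\{g(u),h(u)\}$. It remains to write
$\min\{g,h\}=gh/\max\{g,h\}$ and to note that
$\max\{g(u),h(u)\}\geq\deg_{F'}(u)/2\geq D(u,\pi^{-1}u)/4$ by~\eqref{eq:degree}.
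\end{proof}

\subsection{Counting Wedges}

For $w\in U$, let $r_w$ be the smallest radius for which $|\Ball(w,r_w)|>3n/5$.
Since $\Ball(w,1)=U$, we have $r_w\leq1$. The spreading constraint gives
$(1-r_w)\cdot3n/5\leq n/2$, so $r_w\geq1/6$. Define a nonnegative $V\times V$
matrix $\Phi$ by
\[
\Phi(v,y)=\bigl(r_w-\rho(v,w)\bigr)^2\qquad\text{if }v\in U\text{ and }w=\pi y\in U,
\]
and $\Phi(v,y)=0$ otherwise. We estimate the inner products of $\Phi$ with
$M_\pi$, with $\bar M$, and with their difference.

\begin{lemma}\label{lem:wedges}
$\kappa\leq576\,\langle M_\pi,\Phi\rangle$.
\end{lemma}
\begin{proof}
Let $u=\pi x\in U$. Suppose that $(u,v)$ is green and $(u,w)$ is red, where
$w=\pi y$. Then $v\in N_G(u)$ and $y\in N_H(x)$. Also $\rho(v,w)\leq1/12$, so
$\Phi(v,y)\geq(1/6-1/12)^2=1/144$. There are $g(u)h(u)$ such pairs $(v,y)$, and
therefore
\[
\langle Z(u,x),\Phi\rangle\geq\frac1{144}\cdot\frac{g(u)h(u)}{D(u,x)}.
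\]
The other terms of $M_\pi$ contribute nonnegatively. Sum over $u\in U$ and apply
Lemma~\ref{lem:three}.
\end{proof}

\begin{lemma}\label{lem:mean}
$\langle\bar M,\Phi\rangle\leq8ms/(\lambda n)$.
\end{lemma}
\begin{proof}
Let $\mu(v)=\sum_{u\in N_G(v)}1/\max\{\deg_G(u),\lambda\}$. A random permutation
in $\Pi_{LR}$ maps a given $x$ to a given $u$ with probability at most $2/n$, so
\begin{equation}\label{eq:mean}
\bar M(v,y)\leq\frac2n\sum_{x\in N_H(y)}\;\sum_{u\in N_G(v)}\frac1{D(u,x)}
\leq\frac2n\deg_H(y)\,\mu(v).
\end{equation}
For every test set $S$, we have
\begin{equation}\label{eq:mu}
\mu(S)=\sum_{u\in V}\frac{|N_G(u)\cap S|}{\max\{\deg_G(u),\lambda\}}
\leq|S|+\frac{|\partial_FS|}{\lambda}
\leq\frac2\lambda\,|\partial_{F'}S|.
\end{equation}
The first inequality treats $u\in S$ and $u\notin S$ separately. The second
combines~\eqref{eq:boundary} and~\eqref{eq:stuck}.

Fix $w=\pi y\in U$. Let $S_r=\Ball(w,r)$ for $0\leq r<r_w$, and let
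$S_r=U\setminus\Ball(w,r)$ for $r_w\leq r\leq1$. By the choice of $r_w$, each
$S_r$ is a test set. A vertex $v\in U$ belongs to $S_r$ for an interval of radii
of length $|r_w-\rho(v,w)|$, and this length is at least $\Phi(v,y)$. An edge
$(u,v)\in E'$ belongs to $\partial_{F'}S_r$ for an interval of radii of length
$|\rho(u,w)-\rho(v,w)|\leq\rho(u,v)$. Using~\eqref{eq:mu}, we get
\[
\sum_v\mu(v)\Phi(v,y)\leq\int_0^1\mu(S_r)\,dr
\leq\frac2\lambda\int_0^1|\partial_{F'}S_r|\,dr\leq\frac{2s}{\lambda}.
\]
If $\pi y\notin U$, the left side is zero. The lemma now follows
from~\eqref{eq:mean} and $\sum_y\deg_H(y)=2m$.
\end{proof}

\begin{lemma}\label{lem:deviation}
$\langle M_\pi-\bar M,\Phi\rangle\leq8\Delta$.
\end{lemma}
\begin{proof}
For $v\in U$ and $w=\pi y\in U$, let $p_v=(\varphi(v),1)$ and
$q_y=(\varphi(w),r_w-1)$. Let all other $p_v$ and $q_y$ be zero. Then
$\Phi(v,y)=\langle p_v,q_y\rangle^2=\langle p_v\otimes p_v,\,q_y\otimes q_y\rangle$.
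These tensor squares have norm at most $2$, so Fact~\ref{fact:G} gives the bound
$2\cdot4\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cost}}

By Lemma~\ref{lem:three}, the parts have the required sizes and $s\leq\kappa$.
Since $\lambda n\geq10^4m$, Lemmas~\ref{lem:wedges}--\ref{lem:deviation} give
\[
\kappa\leq576\Bigl(\frac{8ms}{\lambda n}+8\Delta\Bigr)\leq\frac\kappa2+4608\,\Delta.
\]
Hence $\kappa\leq10^4\Delta$.\qed

\section{Structural Theorem --- Proof}\label{sec:struct}

We first bound a sum of the matrices $Z(u,x)$ with random signs. We then reduce
Theorem~\ref{thm:struct} to four such sums.

\begin{lemma}\label{lem:signs}
Let $u_1,\dots,u_k\in V$ be arbitrary, let $x_1,\dots,x_k\in V$ be distinct, and
let $\sigma_1,\dots,\sigma_k$ be independent uniform signs. Then
$\Exp\bigl\|\sum_i\sigma_iZ(u_i,x_i)\bigr\|\leq4\sqrt{2mn}$.
\end{lemma}
\begin{proof}
Write $g_i=\deg_G(u_i)$ and $h_i=\deg_H(x_i)$. We may assume that both are
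positive, since otherwise $Z(u_i,x_i)=0$. Let $c_i=g_ih_i/D(u_i,x_i)$. Then
$c_i\leq\min\{g_i,h_i\}$, and so $\sum_ic_i\leq2m$. For $f,f'\in\{\pm1\}^V$, put
\[
A_i=\frac{c_i}{g_i}\sum_{v\in N_G(u_i)}f(v),\qquad
B_i=\frac{c_i}{h_i}\sum_{y\in N_H(x_i)}f'(y).
\]
The function $\psi_i(z)=\min\{z^2/(4c_i),\,c_i\}$ is $1$-Lipschitz. Since
$|A_i|,|B_i|\leq c_i$, we have
\[
f^{\top}Z(u_i,x_i)f'=\frac{A_iB_i}{c_i}=\psi_i(A_i+B_i)-\psi_i(A_i-B_i).
\]
Applying Fact~\ref{fact:C} once to the functions $\psi_i$ and once to the
functions $-\psi_i$, we obtain
\begin{align*}
\Exp\Bigl\|\sum_i\sigma_iZ(u_i,x_i)\Bigr\|
&\leq\Exp\max_{f,f'}\sum_i\sigma_i(A_i+B_i)+\Exp\max_{f,f'}\sum_i\sigma_i(A_i-B_i)\\
&=2\,\Exp\max_f\sum_i\sigma_iA_i+2\,\Exp\max_{f'}\sum_i\sigma_iB_i.
\end{align*}
The maximum over $f$ can be taken one coordinate at a time. By the
Cauchy--Schwarz inequality,
\[
\Exp\max_f\sum_i\sigma_iA_i
=\sum_{v\in V}\Exp\,\Bigl|\sum_{i:\,v\in N_G(u_i)}\frac{\sigma_ic_i}{g_i}\Bigr|
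\leq\Bigl(n\sum_{v\in V}\;\sum_{i:\,v\in N_G(u_i)}\frac{c_i^2}{g_i^2}\Bigr)^{1/2}
=\Bigl(n\sum_i\frac{c_i^2}{g_i}\Bigr)^{1/2}.
\]
This is at most $\sqrt{2mn}$, because $c_i\leq g_i$. The same computation, with
$c_i\leq h_i$, bounds the term with $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Number the vertices of each cluster by the residues modulo $n/2$. Choose a
uniform residue $j$, and let $\tau\in\Pi_{LR}$ be the involution that acts on
each cluster by $a\mapsto j-a$. For fixed $\pi$ and $x$, the vertex $\pi\tau x$
is uniform in the cluster of $x$. Hence $\Exp_\tau M_{\pi\tau}=\bar M$ for every
$\pi$, and by convexity of the norm,
\[
\Exp_\pi\Delta\leq\Exp_\tau\Exp_\pi\|M_\pi-M_{\pi\tau}\|.
\]
Fix $\tau$, and let $\{x_1,y_1\},\dots,\{x_k,y_k\}$ be the pairs that it swaps.
The terms of its fixed points cancel, so $M_\pi-M_{\pi\tau}=\sum_iY_i(\pi)$,
where
\[
Y_i(\pi)=Z(\pi x_i,x_i)+Z(\pi y_i,y_i)-Z(\pi y_i,x_i)-Z(\pi x_i,y_i).
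\]
Exchanging the values of $\pi$ at $x_i$ and $y_i$ preserves the uniform
distribution on $\Pi_{LR}$. It negates $Y_i$ and leaves the other terms
unchanged. Therefore, for independent uniform signs $\sigma_i$,
\[
\Exp_\pi\Bigl\|\sum_iY_i(\pi)\Bigr\|
=\Exp_\pi\Exp_\sigma\Bigl\|\sum_i\sigma_iY_i(\pi)\Bigr\|
\leq4\cdot4\sqrt{2mn}.
\]
In the last step we fixed $\pi$, split the sum according to the four terms of
$Y_i$, and applied Lemma~\ref{lem:signs} to each of the four sums.
\end{proof}

This completes the proof of Theorems~\ref{thm:pi} and~\ref{thm:main}.

\medskip
\noindent\textbf{Remark:} The failure probability can be made polynomially small
by Maurey's martingale argument~\cite{Maurey}. Reveal the values $\pi x$ in order
of nonincreasing $\deg_H(x)$. The completions of two possible values at $x$ are
matched by exchanging $\pi x$ with a value revealed later. Since
$\|Z(u,x)\|\leq\deg_H(x)$ for all $u$ and $x$, such an exchange changes $\Delta$
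by at most $4\deg_H(x)$. As $\sum_x\deg_H(x)^2\leq2mn$, Azuma's inequality gives
$\Pr\bigl(\Delta>\Exp\Delta+8\sqrt{tmn}\bigr)\leq e^{-t}$. By~\eqref{eq:final},
for every $t\geq1$ the cost is $O(m+tn\log^2 n)$ with probability at least
$1-e^{-t}$. In particular, the bound $O(m+n\log^3 n)$ holds with probability at
least $1-n^{-2}$.

\end{document}
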